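\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\len}{len}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Hall Polynomials}
\medskip
\centerline{\Large via Local Systems on Honeycombs}
\bigskip\medskip

\centerline{\parbox{11cm}{\footnotesize
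{\it Abstract.}
To each short exact sequence $0\to A\to B\to C\to 0$ of finite abelian $p$-groups we attach
a trivalent graph in the triangular lattice, its web, and a local system $\LL$ on this graph.
This invariant refines the Klein tableau and, unlike any tableau, varies in continuous families.
We show that every local system occurs, and that the number of subgroups of $B$ with local system $\LL$
is $\#\Aut B/\#\Aut\LL$ times an explicit power of $p$.
As a consequence, the Hall polynomial is a sum over webs of products over their vertices and edges.
The edges in the three directions are the Klein tableaux of the sequence and of its two rotations,
and we determine which triples of tableaux occur together.
The proofs rest on a resolution of length one by direct sums of pickets.}}

\renewcommand{\thefootnote}{}
\footnotetext{{\it MSC 2020:} 05E10, 16G20, 20K27, 13D02}

\bigskip\bigskip

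Let $R$ be a discrete valuation ring with maximal ideal $(p)$ and residue field $k$.
We study short exact sequences $0\to A\to B\to C\to 0$ of finite length $R$-modules or, equivalently,
embeddings $E=(A\subset B)$. The main examples are subgroups of finite abelian $p$-groups
and invariant subspaces of nilpotent operators.

\smallskip
Three isomorphism invariants of $E$ are classical, each finer than the one before:
the triple $(\alpha,\beta,\gamma)$ of the types of $A,B,C$, the Littlewood--Richardson (LR-) tableau,
and the Klein tableau. For each of them one knows which values occur, and how many submodules of $B$
have a given value \cite{klein1,klein2,macdonald}.
Schmidmeier \cite{hall} shows that Klein tableaux classify the embeddings with $p^2A=0$, and he
expresses the Hall polynomial by the automorphism groups of such embeddings.
Outside this range, embeddings come in parametrized families \cite{birkhoff,bounded}, and their
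classification is wild \cite{wild}. A tableau cannot see the parameters.

\smallskip
We introduce an invariant which contains the Klein tableau, which does see parameters,
and for which both the existence problem and the counting problem can still be solved completely.

\medskip
Consider the lattice $\T=\Z^2$ with the three directions $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$.
An {\it edge} of direction $i$ is a segment from a point $v$ to a point $v+ne_i$, $n\geq1$, or a ray
which starts at $v$ in direction $e_i$.
A {\it web} $W$ is a finite collection of edges $e$, with multiplicities $\mu_e$, such that at each point $v$
the same number $a_v$ of edges start in each of the three directions, and the same number $b_v$ of edges
end in each of the three directions. The positions of the rays define the {\it type} $(\alpha,\beta,\gamma)$ of $W$.

\smallskip
A {\it local system} on $W$ assigns to each point $v$ two $k$-spaces, of dimensions $a_v$ and $b_v$.
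Each of them carries three flags, whose factors correspond to the edges at $v$, and for each finite edge the two
factors at its ends are identified. The precise definition is in (\ref{sub-local}).
If all $a_v,b_v\leq1$, this is just a local system of rank one on a trivalent graph.

\smallskip
We attach to each embedding $E$ a web $W(E)$ of the same type, and a local system $\LL(E)$ on it.
The construction respects isomorphisms and direct sums.
To state the results, we put $\|\lambda\|=\sum_i(i-1)\lambda_i$ for a partition $\lambda$, and
$$\chi(W)=\frac12\Big(\sum_{e\text{ a ray}}\mu_e^2-\sum_v(a_v^2+b_v^2)\Big),\qquad
x(W)=o(W)+\sum_va_vb_v.$$
Here $o(W)$ counts the overlapping pairs of edges, see (\ref{sub-webs}).

\begin{theorem}\label{thm-local}
Let $\alpha,\beta,\gamma$ be partitions, let $W$ be a web of type $(\alpha,\beta,\gamma)$, and let $\LL$ be a
local system on $W$.
\begin{enumerate}
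\item There is an embedding $E$ with $\LL(E)\cong\LL$. The local system $\LL$ is indecomposable if and only if
every such $E$ is indecomposable.
\item If $k$ has $q$ elements and $B$ has type $\beta$, then
$$\#\{A\subset B\mid \LL(A\subset B)\cong\LL\}\;=\;q^{-d(W)}\,\frac{\#\Aut_RB}{\#\Aut\LL},$$
where $d(W)=|\beta|+\|\alpha\|+\|\beta\|+\|\gamma\|+x(W)-\chi(W)$.
\end{enumerate}
\end{theorem}

The number of submodules of $B$ which give an embedding isomorphic to $E$ is $\#\Aut_RB/\#\Aut E$.
So in all counting questions $\LL(E)$ behaves like a complete invariant, up to a power of $q$ which can be read off from the web.
Moreover, each connected trivalent web with $g$ independent cycles turns the representations of the free group on $g$
generators into embeddings, preserving indecomposability and non-isomorphy (Corollary~\ref{cor-families}).
A single hexagon yields a one-parameter family in groups of type $(6,4,2)$, the type of Birkhoff's example.

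\smallskip
Summing over the local systems gives a product for each web.
Put $[m]=\prod_{j=1}^m(1-q^{-j})$ and $[\beta]=\prod_{r\geq1}[m_r]$, where $m_r$ is the multiplicity of $r$ as a part of $\beta$.

\begin{theorem}\label{thm-web}
Suppose that $k$ has $q$ elements. For a web $W$ of type $(\alpha,\beta,\gamma)$, the number of submodules of $B$ with web $W$ is
$$g(W)\;=\;q^{\|\beta\|-\|\alpha\|-\|\gamma\|-x(W)}\;[\beta]\;\frac{\prod_v[a_v]^2\,[b_v]^2}{\prod_e[\mu_e]}.$$
The Hall polynomial $g^\beta_{\alpha,\gamma}(q)$ is the sum of the $g(W)$ over all webs of this type.
\end{theorem}

The third theorem places the classical tableaux inside the web. It refers to the two rotations $\rho E$ and $\rho^2E$
of an embedding, which are defined in (\ref{sub-rotation}).

\begin{theorem}\label{thm-tableaux}
Let $E$ be an embedding with web $W$. In each of the following pairs, the two data determine each other.
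\begin{enumerate}
\item The LR-tableau of $E$, and the function $v\mapsto a_v-b_v$.
\item The Klein tableau of $E$, and the edges of direction $1$.
\item The Klein tableaux of $E$, $\rho E$ and $\rho^2E$, and the web $W$.
\end{enumerate}
\end{theorem}

Hence three Klein tableaux belong to a common embedding exactly when they have the same numbers $a_v,b_v$.
Given these numbers, the three tableaux of a random submodule are independent (Corollary~\ref{cor-betti}).
The $a_v$ and $b_v$ are the multiplicities in a minimal resolution by {\it pickets,} that is, by embeddings with $B$ cyclic.
The starting point of all proofs is that this resolution has length at most one (Proposition~\ref{prop-resolution}).

\medskip
We comment on related work.
If one remembers only how often each unit segment is covered by $W$, one obtains a honeycomb in the sense of Knutson and Tao \cite{kt}.
That triples of lattices give rise to hives, the duals of honeycombs, is shown in \cite{kamnitzer}; see also \cite{aw}.
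Zinn-Justin \cite{zj} has a formula for Hall polynomials as a sum over honeycombs, which he proves by checking the Pieri rule and associativity.
Summing Theorem~\ref{thm-web} over the webs with a given honeycomb leads to a formula of the same shape, and we claim no novelty for the
existence of such a formula. There are also formulas in terms of galleries \cite{schwer}.
What appears to be new is the invariant $(W,\LL)$ of the sequence itself, together with its realization and its enumeration.

Our passage from lattices to graded modules is a version, over $R$, of the description of toric reflexive sheaves by filtrations
\cite{klyachko,perling}. For $p^2A=0$, the edges of direction $1$ correspond to the arc diagrams of Kosakowska and Schmidmeier \cite{arc}.
The rotational symmetry of the category of embeddings is studied by Ringel and Schmidmeier in \cite{triangle}.
We do not classify all embeddings: the local system is not a complete invariant, see (\ref{sub-incomplete}).

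\medskip
Section~\ref{sec-webs} introduces webs and local systems.
In Section~\ref{sec-resolution} we construct the resolution, define $\LL(E)$, and prove the first part of Theorem~\ref{thm-local}.
Section~\ref{sec-tableaux} deals with tableaux and contains the proof of Theorem~\ref{thm-tableaux}.
The counting is done in Section~\ref{sec-hall}. Section~\ref{sec-families} treats families of embeddings and gives examples.

\section{Webs and Local Systems}\label{sec-webs}

\begin{notation}
We identify $\T$ with $\Z^3/\Z(1,1,1)$, so that the point $(m,\ell)$ is the class of $(m,\ell,0)$ and the $e_i$ are the classes of the unit vectors.
The lines of direction $1$, $2$, $3$ are given by constant values of $\ell$, of $m$, and of $m-\ell$, respectively.
The points on a line of direction $i$ are ordered by $v<v+e_i$. We write $[v,w)$ for the edge from $v$ to $w$, with $w=\infty$ for a ray.
\end{notation}

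\subsection{Webs}\label{sub-webs}

For a web $W$ put $c_v=a_v-b_v$. The sum of the $c_v$ along a line is the number of rays on that line in its positive direction.
In particular, $W$ has $N=\sum_vc_v$ rays in each direction. We call $N$ the {\it rank} of $W$.

The {\it type} of $W$ consists of three weakly decreasing $N$-tuples. The tuple $\alpha$ lists the values of $\ell$ on the rays of direction $1$,
the tuple $\beta$ lists the values of $m$ on the rays of direction $2$, and $\gamma$ lists the values of $m-\ell$ on the rays of direction $3$.
Since $|\alpha|$, $|\beta|$, $|\gamma|$ are the sums of $c_v\ell$, $c_vm$, $c_v(m-\ell)$ over all $v=(m,\ell)$, we have $|\beta|=|\alpha|+|\gamma|$.
When the type is given by three partitions, it is understood that $N$ is the number of positive parts of $\beta$, and that $\alpha$ and $\gamma$ are filled up with zeros.

Two edges $[v,w)$ and $[v',w')$ of the same direction on the same line {\it overlap} if $v<v'<w<w'$.
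We write $o_i(W)$ for the number of such pairs in direction $i$, counted with multiplicities, and $o(W)=o_1(W)+o_2(W)+o_3(W)$.

\subsection{Local systems}\label{sub-local}

\begin{definition}
Let $U_v,V_v$ ($v\in\T$) be finite dimensional $k$-spaces, almost all of them zero. An {\it $i$-structure} on these spaces consists of
filtrations
$$0=U_v^0\subset U_v^1\subset U_v^2\subset\cdots\subset U_v,\qquad V_w=V_w^1\supset V_w^2\supset\cdots$$
with $V_w^n=0$ for large $n$, and of isomorphisms
$$U_v^n/U_v^{n-1}\;\longrightarrow\;V_w^n/V_w^{n+1}\qquad(n\geq1,\ w=v+ne_i).$$
The dimension of these two factors is the multiplicity of the edge $[v,w)$.
The codimension of $\bigcup_nU_v^n$ in $U_v$ is the multiplicity of the ray of direction $i$ which starts at $v$.

A {\it local system} $\LL$ is a family of spaces $U_v,V_v$ with an $i$-structure for each $i=1,2,3$.
Its edges form a web $W$ with $a_v=\dim U_v$ and $b_v=\dim V_v$, and we say that $\LL$ is a local system {\it on} $W$.
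\end{definition}

Morphisms are families of linear maps which respect the filtrations and the isomorphisms. Local systems form an additive category,
and the web of a direct sum is the union of the webs.

Fix $W$, put $U_v=k^{a_v}$ and $V_v=k^{b_v}$, and let $H=\prod_v\GL(U_v)\times\GL(V_v)$.
By choosing bases adapted to the filtrations, one sees that $H$ acts transitively on the set of $i$-structures which have the edges of $W$ in direction $i$.
The isomorphism classes of local systems on $W$ are the $H$-orbits on the product of these three sets.

\begin{lemma}\label{lem-mass}
If $k$ has $q$ elements, then the sum over the isomorphism classes of local systems on $W$ is
$$\sum_{\LL}\frac1{\#\Aut\LL}\;=\;q^{-\chi(W)}\,\frac{\prod_v[a_v]^2\,[b_v]^2}{\prod_e[\mu_e]}.$$
\end{lemma}

\begin{proof}
The sum is the number of triples of structures, divided by $\#H$.
We have $\#\GL_a(k)=q^{a^2}[a]$, and there are $q^{(a^2-\sum\mu_j^2)/2}[a]/\prod[\mu_j]$ flags in $k^a$ with factors of dimensions $\mu_j$.
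So a space $U_v$ or $V_v$ of dimension $a$, with its three flags, contributes $q^{a^2/2}[a]^2$, and in addition $q^{-\mu_e^2/2}[\mu_e]^{-1}$ for each edge $e$ attached to it.
A finite edge is attached to two spaces, and its isomorphism contributes $q^{\mu_e^2}[\mu_e]$. A ray is attached to one space.
\end{proof}

\subsection{Graded modules in one variable}\label{sub-one}

Fix $i$, and grade $k[x]$ by $\T$ with $\deg x=e_i$. A finitely generated graded $k[x]$-module $D$ is a direct sum of cyclic ones,
uniquely up to isomorphism. A cyclic module with generator in degree $v$ and relation in degree $w$ corresponds to the edge $[v,w)$, and a free one to a ray.
Put
\begin{gather*}
U_v=\Tor_0(D,k)_v=D_v/xD_{v-e_i},\\
V_w=\Tor_1(D,k)_w=\Ker(x\colon D_{w-e_i}\to D_w).
\end{gather*}
Let $U_v^n$ be the image in $U_v$ of the kernel of $x^n$ on $D_v$, and let $V_w^n=V_w\cap x^{n-1}D$.
Multiplication by $x^{n-1}$ induces isomorphisms $U_v^n/U_v^{n-1}\to V_w^n/V_w^{n+1}$ for $w=v+ne_i$, as one checks on cyclic modules.
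So $D$ gives rise, functorially, to an $i$-structure with the same edges.

Now let $W$ be a web, and let $\bar F_0$ and $\bar F_1$ be the graded free $k[x]$-modules with $a_v$ and $b_v$ generators in degree $v$, respectively.
A map $\psi\colon\bar F_1\to\bar F_0$ is {\it minimal} if its image lies in $x\bar F_0$.
If $\psi$ is minimal and injective, then it is a minimal free resolution of $D=\Cok\psi$. It therefore defines an $i$-structure on the spaces
$U=\bar F_0/x\bar F_0$ and $V=\bar F_1/x\bar F_1$.
Let $\Psi_i(W)$ be the set of those minimal injective maps whose cokernel has the edges of $W$ in direction $i$.

\begin{lemma}\label{lem-one}
Each $i$-structure on $U,V$ with the edges of $W$ comes from a map in $\Psi_i(W)$.
If $k$ has $q$ elements, then all these structures occur equally often, and the proportion of $\Psi_i(W)$ among all minimal maps is
$$q^{-o_i(W)}\,\prod_v[a_v][b_v]\;\Big/\prod_{e\text{ of direction }i}[\mu_e].$$
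\end{lemma}

\begin{proof}
By the uniqueness of minimal resolutions, $\Psi_i(W)$ is a single orbit of the group $G=\Aut\bar F_0\times\Aut\bar F_1$.
This group maps onto $H$, and the map which sends $\psi$ to its $i$-structure is equivariant.
Since $H$ is transitive on the structures, the first two claims follow.

Let $\psi\in\Psi_i(W)$, $D=\Cok\psi$ and $h_{rs}=\dim\Hom(\bar F_r,\bar F_s)$, where all maps have degree zero.
The stabilizer of $\psi$ in $G$ maps onto $\Aut D$. The kernel consists of the pairs $(1+\psi f,1+f\psi)$ with $f\colon\bar F_0\to\bar F_1$, so it has $q^{h_{01}}$ elements.
Moreover, $\#G=q^{h_{00}+h_{11}}\prod[a_v][b_v]$ and $\#\Aut D=q^{\dim\End D}\prod[\mu_e]$. Since
$$h_{00}+h_{11}-h_{01}-h_{10}=\dim\End D-\dim\Ext^1(D,D),$$
the proportion of the orbit among all $q^{h_{10}}$ maps is
$$q^{-\dim\Ext^1(D,D)}\prod[a_v][b_v]\Big/\prod[\mu_e].$$
The space $\Ext^1$ from the edge $[v,w)$ to a module $D'$ is the cokernel of $D'_v\to D'_w$ (and zero for a ray).
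If $D'$ is the edge $[v',w')$, this space has dimension one for $v<v'\leq w<w'$, and it is zero otherwise.
Hence $\dim\Ext^1(D,D)=o_i(W)+\sum a_vb_v$. Finally, the minimal maps form a subspace of codimension $\sum a_vb_v$.
\end{proof}

\section{Picket Resolutions}\label{sec-resolution}

\subsection{Triples of lattices}\label{sub-triples}

Let $K$ be the field of fractions of $R$. A {\it triple} $X=(X_1,X_2,X_3)$ consists of three $R$-lattices of full rank in a finite dimensional $K$-space.
Morphisms are the linear maps which respect the three lattices. For $v\in\Z^3$ we put
$$X(v)=p^{-v_1}X_1\cap p^{-v_2}X_2\cap p^{-v_3}X_3,\qquad P_v=(p^{v_1}R,\,p^{v_2}R,\,p^{v_3}R).$$
Then $\Hom(P_v,X)=X(v)$. Up to isomorphism, $P_v$ depends only on the class of $v$ in $\T$.

Let $E=(A\subset B)$ be an embedding. Choose a projective cover $L_1=R^N\to B$, and let $L_2$ and $L_3$ be the preimages of $A$ and $0$.
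The dual lattices form a triple
$$X(E)=(L_1^*,L_2^*,L_3^*).$$
It is unique up to isomorphism, it determines $E$, and $X(E\oplus E')\cong X(E)\oplus X(E')$.
For the picket in which $B$ has length $m$ and $A$ has length $\ell$, we obtain $P_{(m,\ell)}$.

\subsection{Graded modules in three variables}

Let $\Lambda$ be the $R$-subalgebra of $K[s_1^{\pm1},s_2^{\pm1}]$ generated by $x_1=s_1$, $x_2=s_2$, $x_3=ps_1^{-1}s_2^{-1}$. Thus
$$\Lambda\cong R[x_1,x_2,x_3]/(x_1x_2x_3-p).$$
This is a noetherian domain, graded by $\T$ with $\deg x_i=e_i$. Each $\Lambda_v$ is a free $R$-module of rank one, generated by the unique monomial
of degree $v$ which involves at most two variables.
The ideal $\mm=(x_1,x_2,x_3)$ is the only maximal homogeneous ideal, so finitely generated graded modules have minimal graded free resolutions.
For $\{i,j,l\}=\{1,2,3\}$ we have $\Lambda/(x_j)=k[x_i,x_l]$ and $\Lambda/(x_j,x_l)=k[x_i]$.

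A triple $X$ defines the graded $\Lambda$-module
$$M(X)=\bigoplus_{(m,\ell)\in\T}X(m,\ell,0)\,s_1^ms_2^\ell.$$
If we identify $X(v+(1,1,1))$ with $X(v)$ via multiplication by $p$, then $x_i$ acts as the inclusion $X(v)\subset X(v+e_i)$.
The module $M(P_v)$ is free on one generator of degree $v$.

\begin{lemma}\label{lem-equivalence}
The functor $M$ is an equivalence between the category of triples and the category of those finitely generated graded $\Lambda$-modules on which any two of the variables form a regular sequence.
\end{lemma}

\begin{proof}
Choose $c$ with $p^cX_j\subset X_i$ for all $i,j$. If $v_i-v_j>c$, then $X(v)=X(v-e_i)$.
So $M(X)$ is generated in the finitely many degrees in which all $|v_i-v_j|\leq c$.
The variables act injectively, and the pair $x_i,x_j$ is regular because $X(v-e_i)\cap X(v-e_j)=X(v-e_i-e_j)$.
We have $X_1=X(0,n,n)$ for large $n$, and similarly for $X_2$ and $X_3$. Hence the functor is fully faithful.

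Conversely, let $M$ be a module as in the statement. Then $p=x_1x_2x_3$ acts injectively, and $x_1,x_2$ are invertible on $K\otimes_RM$.
So $M=\bigoplus T(m,\ell,0)s_1^ms_2^\ell$ for certain lattices $T(m,\ell,0)$ in $K\otimes_RM_0$.
Extend $T$ to $\Z^3$ by $T(v+(1,1,1))=p^{-1}T(v)$. Then $T(v)\subset T(v+e_i)$, and since $x_i^r,x_j^s$ is a regular sequence,
$$T(v-re_i)\cap T(v-se_j)=T(v-re_i-se_j)\qquad(i\neq j;\ r,s\geq0).\eqno(*)$$
If $M$ is generated by elements $y\in T(u)$, then $T(v)$ is the sum of the modules $p^{\max_j(u_j-v_j)}Ry$.
Hence $T(0,n,n)$ is a fixed lattice $X_1$ for large $n$. Define $X_2$ and $X_3$ in the same way. For large $n$,
$$X(v)=T(v_1,n,n)\cap T(n,v_2,n)\cap T(n,n,v_3).$$
By $(*)$ this equals $T(v_1,v_2,n)\cap T(v_1,n,v_3)=T(v)$.
\end{proof}

\subsection{The resolution}

For a map $\varphi\colon F_1\to F_0$ of finitely generated graded free $\Lambda$-modules, write $\varphi_i=\varphi\otimes_\Lambda k[x_i]$.
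We call $\varphi$ {\it admissible} if its image lies in $\mm F_0$ and if $\varphi_1,\varphi_2,\varphi_3$ are injective.

\begin{proposition}\label{prop-resolution}
For each triple $X$, the minimal free resolution of $M(X)$ has the form
$$0\to F_1\stackrel\varphi\to F_0\to M(X)\to0$$
with $\varphi$ admissible. Conversely, each admissible map is the minimal free resolution of $M(X)$ for some triple $X$.
\end{proposition}

\begin{proof}
Let $M=M(X)$ and $M_i=M/(x_j,x_l)M$. The sequence $x_j,x_l$ is regular on $\Lambda$ and on $M$.
Hence the minimal free resolution of $M$ reduces to a minimal free resolution of $M_i$ over $k[x_i]$, which has length at most one.
This proves the first claim.

Let $\varphi$ be admissible with cokernel $M$. Some maximal minor of $\varphi$ is non-zero modulo $(x_j,x_l)$.
So $\varphi$ is injective over the domain $\Lambda$, and it remains injective over the domain $\Lambda/(x_j)$.
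By the snake lemma, $x_j$ acts injectively on $M$, and the kernel of $x_l$ on $M/x_jM$ is isomorphic to $\Ker\varphi_i=0$.
Now apply Lemma~\ref{lem-equivalence}.
\end{proof}

In terms of triples, the resolution is a sequence
$$0\to Z\to Y\to X\to0,\qquad Y=\bigoplus_vP_v^{a_v},\quad Z=\bigoplus_vP_v^{b_v}.$$
It stays exact under each functor $\Hom(P_v,-)$. In particular, it is exact on each of the three lattices.

\subsection{The local system of an embedding}

Put $U_v=\Tor_0^\Lambda(M(X),k)_v$ and $V_v=\Tor_1^\Lambda(M(X),k)_v$. By the proof of Proposition~\ref{prop-resolution}, these spaces are naturally
the corresponding $\Tor$ groups of $M_i$ over $k[x_i]$, for each $i$. By (\ref{sub-one}), they carry an $i$-structure for each $i$.

\begin{definition}
The resulting local system is $\LL(X)$, and its web is $W(X)$. For an embedding $E$ we put $\LL(E)=\LL(X(E))$ and $W(E)=W(X(E))$.
\end{definition}

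Clearly, $X\mapsto\LL(X)$ is an additive functor, and $\LL(X)\neq0$ for $X\neq0$.
In terms of the resolution, the $i$-structure of $\LL(X)$ is the one defined by $\varphi_i$.

\begin{lemma}\label{lem-type}
Let $W(X)$ have type $(\alpha,\beta,\gamma)$. Then $p^{\alpha_j}$, $p^{\beta_j}$, $p^{\gamma_j}$ are the invariant factors of $X_2$ in $X_3$, of $X_1$ in $X_3$,
and of $X_1$ in $X_2$, respectively. In particular, $W(E)$ has the same type as $E$.
\end{lemma}

\begin{proof}
The number of rays of direction $1$ on the line $\ell$ is the dimension of
$$(M_1)_v=X(v)/\big(X(v-e_2)+X(v-e_3)\big)$$
for $v=(m,\ell,0)$ and $m$ large. The lattice $X_1$ does not affect this space.
In a basis adapted to $X_2$ and $X_3$, one sees that its dimension is the multiplicity of $p^\ell$ as an invariant factor of $X_2$ in $X_3$.
The other two directions are symmetric.
\end{proof}

The next observation explains why the three directions do not interfere with each other.

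\begin{lemma}\label{lem-independent}
Let $F_0$ and $F_1$ be graded free $\Lambda$-modules. The additive map $\varphi\mapsto(\varphi_1,\varphi_2,\varphi_3)$, defined on the maps $F_1\to\mm F_0$,
has as its image the set of all triples of minimal maps.
\end{lemma}

\begin{proof}
The entry of $\varphi$ between generators of degrees $w$ and $v$ is an arbitrary $R$-multiple of the monomial which generates $\Lambda_{w-v}$,
with coefficient in $(p)$ if $w=v$. It survives in $\varphi_i$ only if $w-v$ is a positive multiple of $e_i$, and then its coefficient is reduced modulo $p$.
For given $w-v$, this happens for at most one $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-local}\,(1)]
By Lemma~\ref{lem-one}, the three structures of $\LL$ come from maps $\psi_i\in\Psi_i(W)$.
By Lemma~\ref{lem-independent}, there is an admissible map $\varphi$ with $\varphi_i=\psi_i$ for all $i$.
Proposition~\ref{prop-resolution} yields a triple $X$ with $\LL(X)\cong\LL$.
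By Lemma~\ref{lem-type}, we have $X_1\subset X_2\subset X_3$ and $X_1\subset pX_3$.
Hence $X\cong X(E)$ for the embedding $E=(X_2^*/X_3^*\subset X_1^*/X_3^*)$.

If $E$ is a proper direct sum, then so is $\LL(E)$. If $\LL$ is a proper direct sum, then we realize the two summands separately and take the sum of the two embeddings.
\end{proof}

\section{Tableaux}\label{sec-tableaux}

We follow the conventions of \cite{hall}. The parts of a partition are the columns of its diagram, so the first $m$ rows of the diagram of a module $D$ contain $\len D/p^mD$ boxes.
Let $\gamma^\ell$ be the type of $B/p^\ell A$. The LR-tableau of $E$ has the entries $\ell$ in $\gamma^\ell\setminus\gamma^{\ell-1}$.
For $\ell\geq1$ and $r\geq0$, let $\gamma^{\ell+1,r}$ be the type of
$$B\big/\big(p^{\ell+1}A+p(p^{\ell-1}A\cap p^rB)\big).$$
In the Klein tableau, the entries $\ell+1$ in $\gamma^{\ell+1,r}\setminus\gamma^{\ell+1,r-1}$ carry the subscript $r$.
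The subscript of an entry is always smaller than its row \cite{klein2}.

\subsection{The edges of direction 1}

\begin{proposition}\label{prop-klein}
Let $\ell\geq1$. All edges of direction $1$ on the line $\ell$ in $W(E)$ start at points $(r,\ell)$ with $r\geq1$.
\begin{enumerate}
\item The multiplicity of the edge from $(r,\ell)$ to $(m,\ell)$ is the number of symbols $(\ell+1)_r$ in row $m+1$.
\item The multiplicity of the ray which starts at $(r,\ell)$ is the number of entries $\ell$ in row $r$, minus the total number of symbols $(\ell+1)_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X=X(E)$ and $v=(m,\ell,0)$. For $m\leq0$ we have $X(v)=p^{-m}X_1=X(v-e_2)$, so $(M_1)_v=0$. Now let $m\geq0$.

Consider the $k$-space $G_\ell=p^{\ell-1}A/p^\ell A$, and let $G_\ell^m$ be the image of $p^{\ell-1}A\cap p^mB$ in it.
The quotient $G_\ell/G_\ell^m$ is the image of $p^{\ell-1}A$ in $B/(p^mB+p^\ell A)$. Its dimension is the number of entries $\ell$ in the first $m$ rows.
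Multiplication by $p$ is a surjection $G_\ell\to G_{\ell+1}$ which sends $G_\ell^m$ into $G_{\ell+1}^{m+1}$.

The lattice dual to $X(u)$ is $S(u)=p^{u_1}L_1+p^{u_2}L_2+p^{u_3}L_3$. Hence the space dual to $(M_1)_v$ is $\big(S(v-e_2)\cap S(v-e_3)\big)/S(v)$.
Here $S(v-e_2)/S(v)=G_\ell/G_\ell^m$ and $pS(v-e_3)=S(m+1,\ell+1,0)$. So the dual space is
$$\Ker\big(p\colon G_\ell/G_\ell^m\to G_{\ell+1}/G_{\ell+1}^{m+1}\big),$$
and $x_1$ is dual to the canonical projections between these kernels.
For $0\leq r\leq m$, the rank of $x_1^{m-r}\colon(M_1)_{(r,\ell)}\to(M_1)_{(m,\ell)}$ is therefore the dimension of the image of $p^{-1}(G_{\ell+1}^{m+1})$ in $G_\ell/G_\ell^r$. This is
$$\dim G_\ell/G_\ell^r\;-\;\dim G_{\ell+1}/\big(pG_\ell^r+G_{\ell+1}^{m+1}\big).$$
The second term is the length of
$$\big(p^\ell A+p^{m+1}B\big)\big/\big(p^{\ell+1}A+p(p^{\ell-1}A\cap p^rB)+p^{m+1}B\big),$$
so it counts the boxes of $\gamma^{\ell+1,r}\setminus\gamma^\ell$ in the first $m+1$ rows. Thus the rank equals
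$$\#\{\text{entries $\ell$ in rows}\leq r\}-\#\{\text{symbols $(\ell+1)_s$, $s\leq r$, in rows}\leq m+1\}.\eqno(**)$$
On the other hand, the rank is the number of edges on the line $\ell$ which start at or before $r$ and end after $m$.
These numbers determine the edges, and the multiplicities in (1) and (2) give exactly $(**)$.
\end{proof}

\subsection{Rotations}\label{sub-rotation}

Fix an integer $n>\beta_1$. With the lattices from (\ref{sub-triples}), put
$$\rho E=(L_3/p^nL_1\subset L_2/p^nL_1),\qquad\rho^2E=(p^nL_1/p^nL_2\subset L_3/p^nL_2).$$
Since $p^nL_1\subset pL_3$, the modules $L_2$ and $L_3$ are projective covers of the two ambient modules. Hence
$$X(\rho E)=(X_2,X_3,p^{-n}X_1),\qquad X(\rho^2E)=(X_3,p^{-n}X_1,p^{-n}X_2).$$
So $W(\rho E)$ and $W(\rho^2E)$ arise from $W(E)$ by permuting the three directions cyclically and translating.
Their edges of direction $1$ are the edges of $W(E)$ of directions $2$ and $3$, respectively.

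\begin{proof}[Proof of Theorem~\ref{thm-tableaux}]
If $\ell<0$ and $v=(m,\ell,0)$, then $X(v)=X(v-e_3)$. So no edge starts below the line $\ell=0$.
Consequently, no edge of direction $2$ ends on this line, so $b_v=0$ there, and the edges of direction $1$ on it are rays.
Their multiplicities $c_{(m,0)}$ are determined by $\gamma$ and by the values of $c$ above the line,
since the sums of $c$ along the lines of direction $3$ give the multiplicities in $\gamma$.

(1) The function $c$ determines the type. For $\ell\geq1$, formula $(**)$ with $r=m$ reads
$$\sum_{s\leq m}c_{(s,\ell)}=\#\{\text{entries $\ell$ in rows}\leq m\}-\#\{\text{entries $\ell+1$ in rows}\leq m+1\}.$$
So the LR-tableau determines $c$. Conversely, $c$ determines the number of entries $\ell$ in each row, by descending induction on $\ell$.

(2) By Proposition~\ref{prop-klein} and the first paragraph, the Klein tableau determines the edges of direction $1$.
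Conversely, these edges determine $c$, and hence the LR-tableau. They also give the number of symbols $(\ell+1)_r$ in row $m+1$ for all $r<m$.
The remaining entries $\ell+1$ in this row have subscript $m$.

(3) Apply (2) to $E$, $\rho E$ and $\rho^2E$.
\end{proof}

\section{Hall Polynomials}\label{sec-hall}

In this section $k$ has $q$ elements. Passing to the completion changes neither the finite length modules nor their local systems, so we assume that $R$ is complete.
Each lattice then has a Haar probability measure.

\subsection{From matrices to submodules}

Fix a web $W$ of type $(\alpha,\beta,\gamma)$ and rank $N$, and put $Y=\bigoplus P_v^{a_v}$ and $Z=\bigoplus P_v^{b_v}$.
For a local system $\LL$ on $W$, let $\pi(\LL)$ be the probability that a random map in $\Hom(Z,Y)$ is admissible and has a local system isomorphic to $\LL$.
Let $g(\LL)$ be the number of submodules of $B$ with local system isomorphic to $\LL$.

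\begin{proposition}\label{prop-count}
$\displaystyle\quad g(\LL)=q^{\|\beta\|-\|\alpha\|-\|\gamma\|}\;\frac{[\beta]}{\prod_v[a_v][b_v]}\;\pi(\LL).$
\end{proposition}

\begin{proof}
Fix a lattice $X_1$ of rank $N$, and let $\nu$ be the number of triples $X=(X_1,X_2,X_3)$ with $\LL(X)\cong\LL$.
For triples $X',X''$, let $I(X',X'')$ be the length of $\Hom_R(X'_1,X''_1)/\Hom(X',X'')$. Let $n$ be the rank of $Z$, so that $Y$ has rank $n+N$.

\smallskip
{\it Step 1.} Let $\Omega$ be the set of all exact sequences of $R$-modules
$$0\to Z_1\stackrel\varphi\to Y_1\stackrel\varepsilon\to X_1\to0.$$
The compact group $\GL(Y_1)\times\GL(Z_1)$ acts transitively on $\Omega$, so there is a unique invariant probability measure. We can obtain it in two ways.
\begin{itemize}
\item[(i)] Choose a random surjection $\varepsilon$, and then a random isomorphism $\varphi\colon Z_1\to\Ker\varepsilon$.
\item[(ii)] Choose a random split injection $\varphi$, and then a random isomorphism $\varepsilon\colon\Cok\varphi\to X_1$.
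\end{itemize}
Among all $R$-linear maps, the surjections $Y_1\to X_1$ have measure $[n+N]/[n]$, the automorphisms of $Z_1$ have measure $[n]$,
and the split injections $Z_1\to Y_1$ have measure $[n+N]/[N]$.

For each of the $\nu$ triples $X$, let $\Omega(X)$ be the set of pairs $(\varphi,\varepsilon)$ which form a minimal resolution $0\to Z\to Y\to X\to0$.
These sets are disjoint, since $X_i=\varepsilon(Y_i)$.

We compute the measure of $\Omega(X)$ using (i). A map $\varepsilon\in\Hom(Y,X)$ induces a projective cover of $M(X)$ if and only if it
induces bases of the spaces $U_v$. This has probability $\prod[a_v]$.
The kernel of such a map is a triple isomorphic to $Z$, and a random endomorphism of $Z$ is invertible with probability $\prod[b_v]$. So $\Omega(X)$ has measure
$$q^{-I(Y,X)-I(Z,Z)}\prod_v[a_v][b_v]\Big/[n+N].$$
Since the resolution stays exact under $\Hom(Y,-)$ and on the first lattices, $I(Y,X)=I(Y,Y)-I(Y,Z)$.

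By Proposition~\ref{prop-resolution}, the union of the $\Omega(X)$ consists of all pairs in which $\varphi$ lies in $\Hom(Z,Y)$, is admissible, and has a local system isomorphic to $\LL$.
Each such $\varphi$ is a split injection on the first lattices. By (ii), the union has measure $q^{-I(Z,Y)}\pi(\LL)[N]/[n+N]$. Therefore
$$\nu=q^{D}\,\frac{[N]}{\prod_v[a_v][b_v]}\,\pi(\LL),$$
where $D=I(Y,Y)+I(Z,Z)-I(Y,Z)-I(Z,Y)$.

\smallskip
{\it Step 2.} We show that $D$ depends only on the type. We have
$$I(P_u,P_v)=\max_j(v_j-u_j)-(v_1-u_1),$$
and $D=\sum_{u,v}c_uc_v\,I(P_u,P_v)$. Symmetrizing in $u$ and $v$ gives
\begin{align*}
D&=\frac12\sum_{u,v}c_uc_v\Big(\max_j(v_j-u_j)-\min_j(v_j-u_j)\Big)\\
&=\frac14\sum_{i<j}\sum_{u,v}c_uc_v\,\big|(v_i-v_j)-(u_i-u_j)\big|.
\end{align*}
The sums of $c$ along the lines are the multiplicities in $\alpha$, $\beta$, $\gamma$. Hence $2D=\delta(\alpha)+\delta(\beta)+\delta(\gamma)$, where
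$$\delta(\lambda)=\sum_{i<j\leq N}(\lambda_i-\lambda_j)=(N-1)|\lambda|-2\|\lambda\|.$$

\smallskip
{\it Step 3.} The group $\GL(X_1)$ is transitive on the lattices $X_3\supset X_1$ for which $X_3/X_1$ has type $\beta$, and there are $q^{\delta(\beta)}[N]/[\beta]$ of them \cite[V.2]{macdonald}.
For a fixed $X_3$, the lattices $X_2$ between $X_1$ and $X_3$ correspond to the submodules of $X_1^*/X_3^*\cong B$.
By Lemma~\ref{lem-type}, it follows that
$$\nu=g(\LL)\,q^{\delta(\beta)}[N]/[\beta].$$
Finally, $D-\delta(\beta)=\|\beta\|-\|\alpha\|-\|\gamma\|$, because $|\beta|=|\alpha|+|\gamma|$.
\end{proof}

\subsection{The sum-product formula}

\begin{proof}[Proof of Theorem~\ref{thm-web} and of Theorem~\ref{thm-local}\,(2)]
A random map $\varphi\in\Hom(Z,Y)$ has its entries in $\mm$ with probability $q^{-\sum a_vb_v}$.
Given this, $\varphi_1,\varphi_2,\varphi_3$ are independent and uniformly distributed minimal maps, by Lemma~\ref{lem-independent}.
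By Lemma~\ref{lem-one}, the probability that $\varphi$ is admissible with web $W$ is
$$\sum_\LL\pi(\LL)=q^{-x(W)}\prod_v[a_v]^3[b_v]^3\Big/\prod_e[\mu_e].$$
Together with Proposition~\ref{prop-count}, this is the formula for $g(W)$. The statement about the Hall polynomial follows from Lemma~\ref{lem-type}.

Given the web, the three structures defined by $\varphi$ are independent and uniformly distributed, again by Lemma~\ref{lem-one}.
The $H$-orbit which corresponds to $\LL$ has $\#H/\#\Aut\LL$ elements. So $g(\LL)$ is proportional to $1/\#\Aut\LL$, and Lemma~\ref{lem-mass} gives
$$g(\LL)=q^{\|\beta\|-\|\alpha\|-\|\gamma\|-x(W)+\chi(W)}\,\frac{[\beta]}{\#\Aut\LL}.$$
It remains to substitute $\#\Aut_RB=q^{|\beta|+2\|\beta\|}[\beta]$, see \cite[II.1]{macdonald}.
\end{proof}

\subsection{Multiplicities in picket resolutions}

Let $a,b\colon\T\to\Z_{\geq0}$ have finite support. Put $c=a-b$ and
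$$h_i(w)=\sum_{n\geq1}c_{w-ne_i}.$$

\begin{corollary}\label{cor-betti}
Suppose that the sums of $c$ along the lines are the multiplicities in $\alpha,\beta,\gamma$, as in (\ref{sub-webs}).
The pair $(a,b)$ occurs in the minimal resolution of an embedding if and only if $b_w\leq h_i(w)$ for all $w$ and $i$.
In this case, the number of submodules of $B$ with these multiplicities is
$$q^{\|\beta\|-\|\alpha\|-\|\gamma\|}\,[\beta]\,\prod_w\bigg(\frac{q^{-a_wb_w}}{[a_w][b_w]}\;\prod_{i=1}^3\;\prod_{j=0}^{b_w-1}\big(1-q^{\,j-h_i(w)}\big)\bigg).$$
If $A$ is chosen uniformly among these submodules, then the Klein tableaux of $E$, $\rho E$ and $\rho^2E$ are independent.
\end{corollary}

\begin{proof}
A minimal map in direction $i$ is injective if and only if its matrix of coefficients has independent columns.
Go through the columns belonging to one line in increasing order of their degrees $w$.
A column of degree $w$ is an arbitrary vector in the space of dimension $\sum_{v<w}a_v$ given by the rows of smaller degree, and this space contains all earlier columns.
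So injective maps exist if and only if $b_w\leq h_i(w)$ for all $w$, and then they have probability $\prod_w\prod_{j<b_w}(1-q^{j-h_i(w)})$.
Now use Lemma~\ref{lem-independent} and Proposition~\ref{prop-count}.
For fixed $(a,b)$, the edges in the three directions can be chosen freely, and $g(W)$ is a product with one factor for each direction.
By Theorem~\ref{thm-tableaux}, this is the asserted independence.
\end{proof}

The numbers $h_i(w)$ depend only on $c$, that is, on the LR-tableau. They are the multiplicities of the unit segments in its honeycomb.
If we fix $c$ and sum over $b$, we obtain a product with one factor for each point of $\T$. This is the shape of the formula in \cite{zj}.

\section{Families of Embeddings}\label{sec-families}

\subsection{Monodromy}

Call a web {\it simple} if all $a_v,b_v\leq1$. Its {\it graph} has a source for each $v$ with $a_v=1$, a sink for each $v$ with $b_v=1$, and the finite edges of the web as its edges.
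If there are $b$ sinks, then there are $b+N$ sources and $3b$ edges. So a connected graph has $g=b-N+1=1-\chi(W)$ independent cycles.
We write $rW$ for the web in which all multiplicities are multiplied by $r$.

\begin{corollary}\label{cor-families}
Let $W$ be a web whose type is a triple of partitions.
\begin{enumerate}
\item Suppose that $W$ is simple, and that its graph is connected with $g$ independent cycles. Each embedding with web $rW$ has a monodromy,
which is an $r$-dimensional representation over $k$ of the free group on $g$ generators, unique up to isomorphism.
Every such representation occurs, and an embedding with indecomposable monodromy is indecomposable.
\item If $k$ has $q$ elements, then the number of isomorphism classes of embeddings with web $W$ is at least
$$(q-1)\,q^{-\chi(W)}\prod_v[a_v]^2[b_v]^2\Big/\prod_e[\mu_e]\;=\;q^{1-\chi(W)}\big(1+O(q^{-1})\big).$$
\end{enumerate}
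\end{corollary}

\begin{proof}
In (1) all flags are trivial. So a local system on $rW$ is given by $r$-dimensional spaces at the vertices of the graph and isomorphisms along its edges.
This is the same as a representation of the fundamental group, and Theorem~\ref{thm-local}\,(1) applies.
For (2), combine Theorem~\ref{thm-local}\,(1) with Lemma~\ref{lem-mass}, and note that $\Aut\LL$ contains the non-zero scalars if $\LL\neq0$.
\end{proof}

For a simple web with $b$ sinks, Theorem~\ref{thm-web} reduces to
$$g(W)=q^{\|\beta\|-\|\alpha\|-\|\gamma\|-x(W)}\,[\beta]\,(1-q^{-1})^{b-N}.$$

\subsection{Examples}

(1) We recompute the example $\alpha=(3,2,1)$, $\beta=(4,3,2)$, $\gamma=(2,1)$ from \cite{hall}.
Two webs have no sinks. Their sources are $(4,2),(3,3),(2,1)$ and $(4,3),(3,1),(2,2)$, respectively, and each of them contributes $q^2$.
The third web has a sink at $(3,2)$, which receives edges from $(2,2)$, $(3,1)$ and $(4,3)$, and a fourth source at $(3,2)$.
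Here $x(W)=1$, so this web contributes $q(1-q^{-1})$. The sum is $2q^2+q-1$.

\medskip
(2) The following web has sources ($\bullet$) at $(2,2)$, $(3,1)$, $(4,0)$, $(4,3)$, $(5,2)$, $(6,4)$ and sinks ($\circ$) at $(3,2)$, $(4,1)$, $(5,3)$.
$$
\begin{tikzpicture}[x={(0.9cm,0cm)},y={(-0.45cm,0.78cm)}]
\draw (2,2)--(3,2) (3,1)--(4,1) (4,3)--(5,3)
      (3,1)--(3,2) (4,0)--(4,1) (5,2)--(5,3)
      (4,3)--(3,2) (5,2)--(4,1) (6,4)--(5,3);
\foreach \m/\l in {5/2,4/0,6/4} \draw[->] (\m,\l)--++(0.9,0);
\foreach \m/\l in {2/2,4/3,6/4} \draw[->] (\m,\l)--++(0,0.9);
\foreach \m/\l in {3/1,2/2,4/0} \draw[->] (\m,\l)--++(-0.9,-0.9);
\foreach \m/\l in {2/2,3/1,4/0,4/3,5/2,6/4} \fill (\m,\l) circle (2pt);
\foreach \m/\l in {3/2,4/1,5/3} \filldraw[fill=white] (\m,\l) circle (2pt);
\end{tikzpicture}
$$
Its type is $\alpha=\gamma=(4,2)$, $\beta=(6,4,2)$, and $x(W)=0$, so $g(W)=q(q-1)^3$.
The monodromy around the hexagon is an element of $k^\times$. Each value is taken by exactly $q(q-1)^2$ submodules, and all these embeddings are indecomposable.
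We obtain a one-parameter family in exponent $6$ over every discrete valuation ring, and from the webs $rW$ a family for each size of Jordan block.

\subsection{The limits of the invariant}\label{sub-incomplete}

The local system sees only those entries of $\varphi$ which are powers of a single variable.
Let $F_1$ have one generator, in degree $(4,2)$, and let $F_0$ have generators in degrees $(3,2)$, $(4,0)$, $(6,4)$, $(5,2)$. The two maps
$$\varphi=(x_1,\;x_2^2,\;x_3^2,\;0)^{\rm t},\qquad\varphi'=(x_1,\;x_2^2,\;x_3^2,\;x_2x_3)^{\rm t}$$
are admissible and define the same local system, of type $((4,2),(6,5,3),(4,3,1))$.
For their cokernels $M$, the module $\Ext^1_\Lambda(M,\Lambda)$ is the quotient of $\Lambda$ by the entries of the map, so it has length $4$ and $3$, respectively.
Hence the two embeddings are not isomorphic.

In general, Theorem~\ref{thm-local} and the orbit formula give
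$$\sum_{E:\ \LL(E)\cong\LL}\frac1{\#\Aut E}\;=\;\frac{q^{-d(W)}}{\#\Aut\LL},$$
where the sum is over isomorphism classes. The determination of the individual classes in this sum is the part of the classification problem which remains open.

\begin{thebibliography}{99}

\bibitem{aw} Appleby, G.D., Whitehead, T.:
Hives determined by pairs in the affine Grassmannian over discrete valuation rings, arXiv:1810.01748.

\bibitem{birkhoff} Birkhoff, G.:
Subgroups of abelian groups, Proc.\ London Math.\ Soc.\ (2) {\bf 38} (1935), 385--401.

\bibitem{kamnitzer} Kamnitzer, J.:
Hives and the fibres of the convolution morphism, Selecta Math.\ {\bf 13} (2007), 483--496.

\bibitem{klein1} Klein, T.:
The multiplication of Schur-functions and extensions of $p$-modules, J.\ London Math.\ Soc.\ {\bf 43} (1968), 280--284.

\bibitem{klein2} Klein, T.:
The Hall polynomial, J.\ Algebra {\bf 12} (1969), 61--78.

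\bibitem{klyachko} Klyachko, A.A.:
Equivariant bundles on toral varieties, Math.\ USSR-Izv.\ {\bf 35} (1990), 337--375.

\bibitem{kt} Knutson, A., Tao, T.:
The honeycomb model of $\GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture, J.\ Amer.\ Math.\ Soc.\ {\bf 12} (1999), 1055--1090.

\bibitem{arc} Kosakowska, J., Schmidmeier, M.:
Operations on arc diagrams and degenerations for invariant subspaces of linear operators, arXiv:1202.2813.

\bibitem{macdonald} Macdonald, I.G.:
Symmetric functions and Hall polynomials, 2nd edition, Oxford University Press (1995).

\bibitem{perling} Perling, M.:
Resolutions and cohomologies of toric sheaves. The affine case, arXiv:1106.5593.

\bibitem{wild} Ringel, C.M., Schmidmeier, M.:
Submodule categories of wild representation type, J.\ Pure Appl.\ Algebra {\bf 205} (2006), 412--422.

\bibitem{triangle} Ringel, C.M., Schmidmeier, M.:
Invariant subspaces of nilpotent operators. Level, mean, and colevel: The triangle $\mathbb T(n)$, arXiv:2405.18592.

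\bibitem{bounded} Schmidmeier, M.:
Bounded submodules of modules, J.\ Pure Appl.\ Algebra {\bf 203} (2005), 45--82.

\bibitem{hall} Schmidmeier, M.:
Hall polynomials via automorphisms of short exact sequences, arXiv:0910.1962.

\bibitem{schwer} Schwer, C.:
Galleries, Hall--Littlewood polynomials, and structure constants of the spherical Hecke algebra, Int.\ Math.\ Res.\ Not.\ (2006).

\bibitem{zj} Zinn-Justin, P.:
Honeycombs for Hall polynomials, arXiv:1909.10720.

\end{thebibliography}
\end{document}
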